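\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Rank varieties for the classical groups]{Standard monomials and toric
degenerations of the orbit closures in the multi-vector representations of
the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

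\begin{abstract}
We study the orbit closures in the space of matrices under a general linear
group acting on one side and a symplectic or an orthogonal group on the other.
For each of them, in every characteristic (other than two in the orthogonal
case), we give a standard monomial basis and a flat degeneration to an explicit
semigroup of Gelfand-Tsetlin patterns. This extends Kim's theorem on the
complex symplectic nullcone. We deduce that every normal orbit closure is
strongly $F$-regular, and we classify the Gorenstein ones. The basis and the
degeneration are also obtained for the general linear group acting on vectors
and covectors.
\end{abstract}

\subjclass[2020]{14M12, 13F50, 13A35, 20G05, 05E10}
\keywords{Classical groups, Orbit closures, Standard monomials,
Gelfand-Tsetlin patterns, Toric degenerations, $F$-regularity}
\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field and $M_{k,N}$ the space of
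$k\times N$ matrices over $\Bbbk$. The orbit closures of $GL_k\times GL_N$ in
$M_{k,N}$ are the determinantal varieties. Double tableaux supply a basis for
the coordinate ring of each of them and exhibit that ring as a deformation of a
Hibi algebra. If $GL_N$ is replaced by the symplectic or the special orthogonal
group of a form with Gram matrix $Q$, the number of orbits remains finite. Their
closures are the varieties
\begin{equation}\label{eq:Z}
\cZ_{r,s}=\{X\in M_{k,N}:\ \rk X\le r,\ \ \rk XQX^{t}\le s\},
\end{equation}
or in one case their components. Kim \cite{Ki09} extended the theory of double
tableaux to one of these varieties, the nullcone of $Sp_N$ over $\mathbb{C}$,
which is the case $s=0$, $r=\min(k,N/2)$.

In this paper, we extend it to all of them. We find a basis of
$\Bbbk[\cZ_{r,s}]$ consisting of products of minors (Theorem \ref{thm:SMT}) and
a flat degeneration to a semigroup ring (Theorem \ref{thm:deg}). For the
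symplectic group the characteristic is arbitrary and the special fiber is a Hibi
algebra. For the orthogonal group the characteristic is not two, and the
semigroup consists of Gelfand-Tsetlin patterns with half-integers along one
edge. The semigroup is normal exactly when $\cZ_{r,s}$ is normal.

We then use the semigroup to study singularities (Theorem \ref{thm:sing}). In
positive characteristic an orbit closure is strongly $F$-regular as soon as it
is normal, so this is always the case for $Sp_N$. We also determine all the
Gorenstein orbit closures. For instance, for $Sp_N$ and $s<r$, the variety
$\cZ_{r,s}$ is Gorenstein if and only if $k=r$ or $k=N+s-r+1$.

Our method is to add $s$ columns to $X$ so that its rows become isotropic. The
branching rules then bound the Hilbert function from above. An explicit
isotropic matrix, whose minors have computable leading monomials, shows that the
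bound is attained.

\medskip

The varieties $\cZ_{r,s}$ were studied by Lovett \cite{Lov05} and
L\H{o}rincz \cite{Lo23}. The latter paper finds their equations, decides their
normality in all the characteristics above, and proves that the symplectic ones
have rational singularities in characteristic zero. In positive characteristic
it proves the Cohen-Macaulay property for $r=k$, and strong $F$-regularity for
$s=0$ and for $r=k$ with $N$ at least about $2k$. It also settles the Gorenstein
property for $r=k$. For the symplectic nullcone, see \cite{HJPS,PTW}. Some
Gorenstein orbit closures in classical representations are constructed in
\cite{BFMT}. Frobenius singularities of related subvarieties of flag varieties
are treated in \cite{HT10,La26}.

Toric degenerations in characteristic zero are known for flag varieties and for
spherical varieties \cite{AB04,Ca02}. This covers $s=0$, but $\cZ_{r,s}$ is in
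general not spherical. Hibi degenerations of branching algebras were constructed
in \cite{Ki12}, and our symplectic cone is closely related to those. Our tableaux
are skew versions of the symplectic tableaux of King (see also \cite{DC79}) and of
the orthogonal tableaux in \cite{KW93,KT90,Pr94}. Half-integral patterns go back
to \cite{BZ88}, and they are used to degenerate orthogonal flag varieties in
\cite{Ki09b,MM25}.

\medskip

The sections are organized as follows. Section \ref{sec:affine} recalls
tableaux, patterns and leading monomials. Section \ref{sec:Z} sets up the
varieties $\cZ_{r,s}$ and their standard tableaux. Section \ref{sec:SMT} proves
the basis theorem. Section \ref{sec:cone} describes the lattice cone and derives
the degeneration and its consequences. Section \ref{sec:GL} treats the general
linear group.

\section{Affine space: $M_{k,N}$}\label{sec:affine}

In this section, we fix notation and recall a standard criterion for toric
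degenerations.

\subsection{Tableaux}

Write $[p]=\{1,\dots,p\}$. A \emph{column} is a finite set
$J=\{j_1<\dots<j_p\}$ of positive integers, and we put
$\kappa_J(j)=|J\cap[j]|$. The \emph{tableau order} is defined by $J\preceq J'$
if $\kappa_J(j)\ge\kappa_{J'}(j)$ for all $j$. A semistandard tableau is a
multiple chain $J_1\preceq\dots\preceq J_u$ of nonempty columns. Its shape $D$
is the Young diagram with column lengths $|J_a|$, and $\ell(D)$ is the number of
rows of $D$.

A \emph{one-line tableau} is a pair $[I:J]$ of nonempty columns of the same
length. These pairs are ordered componentwise. For a matrix $X$, we write
$X_{I,J}$ for the submatrix with rows $I$ and columns $J$, and
$\delta_{[I:J]}=\det X_{I,J}$. For a sequence $\sft$ of one-line tableaux,
$\Delta(\sft)$ is the product of the corresponding minors.

\subsection{Gelfand-Tsetlin patterns}

The GT poset $\Gamma_n$ has elements $z_i^{(j)}$, $1\le i\le j\le n$, and its
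order is generated by
\begin{equation}\label{eq:GT}
z_i^{(j+1)}\ge z_i^{(j)}\ge z_{i+1}^{(j+1)}.
\end{equation}
The elements $z_i^{(j)}$ with $j$ fixed form its $j$-th row. For $J\subset[n]$,
let $\sfp_J(z_i^{(j)})$ be $1$ if $i\le\kappa_J(j)$ and $0$ otherwise. The map
\[
T=(J_1\preceq\dots\preceq J_u)\longmapsto\sfp_T=\textstyle\sum_a\sfp_{J_a}
\]
is a bijection from semistandard tableaux with entries in $[n]$ to order
preserving maps $\Gamma_n\to\mathbb{Z}_{\ge0}$. The value $\sfp_T(z_i^{(j)})$ is
the number of entries at most $j$ in row $i$ of $T$.

\subsection{Leading monomials}

A \emph{block} is a finite set of variables, with a total order on its monomials
that is compatible with multiplication. We allow the square root of a variable
to replace that variable. Given a sequence of blocks, we compare two monomials
by their parts in the last block, then by their parts in the previous block, and
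so on.

Let $F$ be the field of rational functions over $\Bbbk$ in all the variables.
Taking the largest monomial of a polynomial extends to a multiplicative map
$\ini$ from $F^\times$ to Laurent monomials. Suppose that $f$ is a polynomial in
one block, with coefficients rational in the earlier blocks, and that $c\mu$ is
its largest term. Then $\ini(f)=\ini(c)\mu$. Elements with distinct leading
monomials are linearly independent.

\begin{lemma}[cf. \cite{An13,CHV96}]\label{lem:deg}
Let $R\subset F$ be a graded algebra generated by homogeneous elements
$f_1,\dots,f_t$ of positive degree. Assume that the degree of a homogeneous
element is an additive function of its leading monomial, and that $R$ has a
basis of monomials in the $f_i$ with distinct leading monomials. Let $P$ be the
semigroup $\ini(R\setminus0)$.

i) There is a flat family over $\mathbb{A}^1$ with special fiber $\Bbbk[P]$ and
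all other fibers isomorphic to $R$.

ii) If $P$ is normal, then $R$ is normal and Cohen-Macaulay. It has rational
singularities in characteristic zero and is $F$-rational in positive
characteristic. It is Gorenstein if and only if $\Bbbk[P]$ is.
\end{lemma}

\begin{proof}
The semigroup $P$ consists of the leading monomials of the basis elements. So it
is generated by the $\ini(f_i)$, and $\Bbbk[P]$ has the same Hilbert function as
$R$. Scale the $f_i$ to have leading coefficient $1$, and choose finitely many
binomials $x^a-x^b$ generating the relations among the $\ini(f_i)$. Each
$f^a-f^b$ is a combination of basis elements with leading monomials smaller than
$\ini(f^a)$.

Choose an integral linear function of the exponents that respects these finitely
many strict inequalities. After adding a multiple of the degree, it gives a
positive weight to each $f_i$. For this weight, the initial ideal of the
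relations among the $f_i$ contains the chosen binomials. By the Hilbert
functions it is generated by them. Homogenizing with respect to the weight gives
the family in i), whose total space is positively graded.

A normal semigroup ring is Cohen-Macaulay \cite{Ho72}, and it has rational
singularities or is $F$-rational according to the characteristic. These
properties and normality pass to the total space, and then to $R$
(\cite{El78}, \cite[Theorem 4.2]{HH94a}; see \cite{CHV96}). Finally, whether a
graded Cohen-Macaulay domain is Gorenstein depends only on its Hilbert series
\cite[Theorem 4.4]{St78}.
\end{proof}

\section{Rank varieties: $\cZ_{r,s}$}\label{sec:Z}

In this section, we realize $\cZ_{r,s}$ as a projection of a variety of
isotropic matrices and define its standard tableaux.

\subsection{Orbit closures}

Until Section \ref{sec:GL} we are in one of two cases. In the \emph{symplectic
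case}, $N$ is even and we set $e=1$. In the \emph{orthogonal case}, $N\ge3$,
$\operatorname{char}\Bbbk\ne2$, and we set $e=0$. Fix integers
\[
0\le s\le r\le k,\qquad r\ge1,\qquad 2r\le n:=N+s,
\]
with $s$ even in the symplectic case. Note that $r\le N$, and that $r<N$ if
$s<r$. We call the orthogonal case with $2r=n$ the \emph{boundary case}, and the
boundary case with $s=0$ the \emph{split case}.

The matrices that attain both ranks in \eqref{eq:Z} form a dense orbit of
$GL_k\times Sp_N$ or $GL_k\times SO_N$ in $\cZ_{r,s}$. The only exception is the
split case, where there are two orbits and two components. In that case
$\cZ_{r,s}$ will denote either component. Every nonzero orbit closure arises in
this way \cite{Lov05,Lo23}.

It is convenient to \emph{number the columns of $M_{k,N}$ by
$s+1,\dots,n$}. We define a form $\beta$ on $\Bbbk^n$ as follows. In the
symplectic case,
\[
\beta(x,x')=\textstyle\sum_l\,(x_{2l-1}x'_{2l}-x_{2l}x'_{2l-1}).
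\]
In the orthogonal case, let $s'$ be the odd one of $s$ and $s+1$. Let
$j\mapsto\bar j$ be the involution of $[n]$ that exchanges $2l$ and $2l+1$
whenever $s'<2l<n$. It fixes $1,\dots,s'$, and also $n$ if $n$ is even. Put
$\beta(x,x')=\sum_jx_jx'_{\bar j}$.

In both cases $\Bbbk^n$ is the orthogonal sum of the first $s$ and the last $N$
coordinates. Let $Q_s$ and $Q$ be the Gram matrices of these summands. This
choice of $Q$ loses no generality, because $\Bbbk$ is algebraically closed.

\subsection{Isotropic matrices}

Call a matrix \emph{isotropic} if its rows span a totally isotropic subspace.
Let $G$ be $Sp_n$ or $SO_n$. Let $Y_0\in M_{r,n}$ be isotropic of rank $r$, and
let $\cN$ be the closure of $Y_0G$. By Witt's theorem, $Y_0G$ consists of all
isotropic matrices of rank $r$, except in the boundary case. There it is one of
two families, which are exchanged by negating any column $j$ with $\bar j=j$.

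For the proof of $F$-regularity we shall need $m\ge0$ further columns subject to
no condition. We put $n'=n+m$, and we always take $m=0$ in the boundary case. On
the irreducible variety $M_{k,r}\times\cN\times M_{r,m}$, with points $(g,Y,E)$,
consider the $k\times n'$ matrix
\[
X=g\,(Y\mid E).
\]
From now on $\delta_{[I:J]}$ denotes a minor of this matrix.

\begin{definition}
Let $R$ be the algebra generated by the $\delta_{[I:J]}$ with
$J\cap[s]=\emptyset$. In the orthogonal case with $s>0$ and $2r<n$, let
$\widetilde R$ be the algebra generated by $R$ and the $\delta_{[I:J]}$ with
$J\supset[s]$. Both are graded by the degree in $g$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $m=0$, then $R=\Bbbk[\cZ_{r,s}]$. In the split case we choose $Y_0$ according
to the component.
\end{lemma}

\begin{proof}
Write $X=(X_1\mid X_2)$, where $X_1$ has $s$ columns. We must show that the
matrices $X_2$ form a dense subset of $\cZ_{r,s}$. They lie in $\cZ_{r,s}$,
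because $X_2QX_2^t=-X_1Q_sX_1^t$.

Conversely, a point of the dense orbit is $gY_2$, where $Y_2\in M_{r,N}$ has
rank $r$ and $Y_2QY_2^t$ has rank $s$. Forms over $\Bbbk$ are classified by their
rank, so $-Y_2QY_2^t=Y_1Q_sY_1^t$ for some $Y_1\in M_{r,s}$. Then
$(Y_1\mid Y_2)$ is isotropic of rank $r$. It lies in $\cN$, after negating its
first column if necessary in the boundary case with $s>0$.
\end{proof}

\subsection{Standard tableaux}

A column $J\subset[n']$ is \emph{admissible} if $J\cap[s]=\emptyset$ and
$j_i\ge2i-e$ for all $i$. A column of length at most $n/2$ is \emph{relevant} if
it is admissible, in the symplectic case, or if $J\cap[s]$ is $\emptyset$ or
$[s]$, in the orthogonal case.

To a relevant column $J$ we attach its \emph{fold} $(\widehat J,H_J)$. If $J$ is
admissible, its fold is $(J,\emptyset)$. Otherwise we are in the orthogonal case,
and there is a largest $l$ with $j_l<2l$. We have $l\ge s$. Indeed, if
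$J\cap[s]=\emptyset$ then $j_l\ge s+l$, and if $J\supset[s]\ne\emptyset$ then
$j_s=s<2s$. Hence $[2l-1]$ contains $[s']$ and is stable under
$j\mapsto\bar j$. The column
\[
J^\vee=[2l-1]\setminus\{\bar j_1,\dots,\bar j_l\}
\]
is relevant of length $l-1$, and we define recursively
\[
\widehat J=\widehat{J^\vee}\cup\{2l\}\cup\{j_{l+1},j_{l+2},\dots\},\qquad
H_J=H_{J^\vee}\cup\{l\}.
\]

In the orthogonal case, an index $i$ is \emph{tight} for an admissible column
$C=\{c_1<c_2<\cdots\}$ if $c_i=2i$. In the symplectic case no index is called
tight.

\begin{lemma}\label{lem:fold}
Folding is a length preserving bijection from relevant columns to pairs $(C,H)$,
where $C$ is admissible of length at most $n/2$ and $H$ is a set of tight indices
of $C$. If $s>0$, then $J\cap[s]=\emptyset$ if and only if $|H_J|$ is even.
\end{lemma}

\begin{proof}
Only the orthogonal case needs proof. Induction on the length shows that, for
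$|J|<l$, we have $J\subset[2l-1]$ if and only if $\widehat J\subset[2l-1]$. In
the recursion we therefore have $\widehat{J^\vee}\subset[2l-1]$, while
$j_{l+1}\ge2l+2$. So $\widehat J$ is admissible and the elements of $H_J$ are
tight.

Conversely, let $(C,H)$ be given with $H\neq\emptyset$, and put $l=\max H$. Then
$2l=c_l\ge s+l$, so $l\ge s$. By induction,
$(\{c_1,\dots,c_{l-1}\},H\setminus\{l\})$ is the fold of a unique relevant
column $J'$, and $J'\subset[2l-1]$. The unique preimage of $(C,H)$ is
$([2l-1]\setminus\overline{J'})\cup\{c_{l+1},c_{l+2},\dots\}$.

The last assertion holds because, for $s>0$, exactly one of $J$ and $J^\vee$
contains $[s]$.
\end{proof}

\begin{definition}\label{def:std}
Let $\sft=([I_1:J_1],\dots,[I_u:J_u])$, $u\ge0$, be a sequence of one-line
tableaux of length at most $r$, with $I_a\subset[k]$ and
$J_a\subset\{s+1,\dots,n'\}$. We call $\sft$ \emph{standard} if $J_1$ is relevant
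and
\[
[I_1:\widehat{J_1}]\preceq[I_2:J_2]\preceq\dots\preceq[I_u:J_u].
\]
In the split case we also require $r\notin H_{J_1}$. Then $\Delta(\sft)$ is a
\emph{standard monomial}. When $\widetilde R$ is defined, we obtain
\emph{extended} standard tableaux and monomials by also allowing
$J_1\supset[s]$.
\end{definition}

In the symplectic case, a standard tableau is a multiple chain in the
distributive lattice
\[
D_{r,s}=\{[I:J]:\ 1\le|I|=|J|\le r,\ I\subset[k],\ J\text{ admissible}\}.
\]
For the nullcone this is the lattice $D(\cN)$ of \cite{Ki09}.

In general, Lemma \ref{lem:fold} identifies standard tableaux with triples
$(S,T,H)$. Here $S=(I_1\preceq I_2\preceq\cdots)$ and
$T=(\widehat{J_1}\preceq J_2\preceq\cdots)$ are semistandard of the same shape,
with at most $r$ rows. The columns of $T$ are admissible, and $H$ is a set of
tight indices of its first column. The conditions on $H$ are
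\begin{equation}\label{eq:H}
|H|\text{ is even if }s>0,\qquad r\notin H\text{ in the split case.}
\end{equation}
For extended standard tableaux there is no condition on $H$.

\begin{example}\label{ex:hyp}
Take the orthogonal case with $k=r=2$, $s=1$, $N=4$ and $m=0$. Write
$\delta_{ij}$ for $\delta_{[12:ij]}$. The only inadmissible column in
$\{2,\dots,5\}$ of length at most $2$ is $J=\{2,3\}$. We have $J^\vee=\{1\}$,
$\widehat J=\{2,4\}$ and $H_J=\{1,2\}$. The monomial $\delta_{23}^2$ is not
standard. The equation $\det XQX^t=0$ and the Pl\"ucker relation give its
standard expression
\[
\delta_{23}^2=4\,\delta_{24}\delta_{35}-2\,\delta_{23}\delta_{45}-\delta_{45}^2 .
\]
\end{example}

\section{Standard Monomial Theory for $\cZ_{r,s}$}\label{sec:SMT}

In this section, we show that the standard monomials are linearly independent,
and then that there are enough of them to form a basis.

\subsection{Leading monomials of minors}

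For a relevant column $J$ with $\widehat J=\{c_1<\dots<c_p\}$, define
\begin{equation}\label{eq:y}
y(J)=\prod_{i=1}^p y_{i,c_i}\ \prod_{l\in H_J,\ 2l<n}
\bigl(y_{l,2l+1}/y_{l,2l}\bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:point}
There are blocks of variables $y_{i,j}$, and a point $(Y,E)$ of
$\cN\times M_{r,m}$ over the resulting field, such that
\[
\ini\det(Y\mid E)_{[p],J}=y(J)
\]
for every relevant column $J$ of length $p\le r$.
\end{proposition}

\begin{proof}
In the symplectic case, the \emph{levels} are $s,s+2,\dots,n$. In the orthogonal
case, they are $n$ and the odd numbers $j$ with $s'\le j\le n$. For each level
$j$, the form $\beta$ is nondegenerate on the first $j$ coordinates. By induction
on $j$ we construct an isotropic $\lfloor j/2\rfloor\times j$ matrix of full
rank with the following property.

\smallskip
$(*)$ For each relevant $J\subset[j]$ of length $p\le\lfloor j/2\rfloor$, the
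minor in rows $[p]$ and columns $J$ has leading monomial $y(J)$.
\smallskip

\emph{The first level.} Here $(*)$ concerns only $J=\emptyset$, except in the
orthogonal case with $s\geq2$ even, where it also concerns $J=\{s+1\}$. Take any
isotropic matrix of full rank over $\Bbbk$. In the exceptional case choose it
with a nonzero entry in position $(1,s+1)$, and multiply its first row by a
variable $y_{1,s+1}$.

\emph{The next matrix.} Let $u_1,\dots,u_{l-1}$ be the rows at level $j=2l-1-e$,
defined over a field $F_0$. By Witt's theorem there are
$w_1,\dots,w_{l-1}\in F_0^{\,j}$, spanning an isotropic subspace, such that
$\beta(w_t,u_i)$ is $1$ for $t=i$ and $0$ otherwise. In the orthogonal case there
is also a vector $u_0\in F_0^{\,j}$, orthogonal to all of these, with
$\beta(u_0,u_0)=1$.

The next level is $j+2$, or $j+1=n$. Introduce new columns with entries
\[
a_i=y_{i,j+1},\qquad b_i=y_{i,j+2}\qquad(1\le i\le l),
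\]
omitting the $b_i$ if only one column is added. Let $(\gamma_{it})$ be the Gram
matrix of the rows of these new columns. Thus $\gamma_{it}$ is
$a_ib_t\mp b_ia_t$, or $a_ia_t$ if one column is added. In the orthogonal case
put $z=\sqrt{-2}\,a_l^{1/2}b_l^{1/2}$, or $z=\sqrt{-1}\,a_l$ if one column is
added, so that $z^2=-\gamma_{ll}$. Define
\[
v_i=u_i-\tfrac12\gamma_{ii}w_i-\sum_{t<i}\gamma_{it}w_t\quad(i<l),\qquad
v_l=zu_0-\sum_{t<l}\gamma_{lt}w_t .
\]
In the symplectic case the terms $\frac12\gamma_{ii}w_i$ and $zu_0$ are omitted.
Then $\beta(v_i,v_t)=-\gamma_{it}$ for all $t\le i$. Hence the matrix with rows
$(v_i\mid a_i,b_i)$ is isotropic.

The new variables form a block, which we order as follows. A monomial of
\emph{smaller} total degree is larger. Ties are broken lexicographically with
$b_l>\dots>b_1>a_l>\dots>a_1$. Note that $z$ has degree $1$ and the
$\gamma_{it}$ have degree $2$.

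The new matrix has full rank. To see this, take a nonzero maximal minor of the
old matrix and border it by row $l$ and column $j+1$. The degree one part of the
result is $a_l$ times that minor.

\emph{Verification of $(*)$.} Let $J$ be relevant of length $p\le l$. Write
$J=J'\cup J''$ with $J'=J\cap[j]$ and $J''=J\setminus[j]$, and put $q=|J''|$.

Suppose first that $|J'|\le l-1$, which is automatic in the symplectic case.
Expand the minor along the columns $J''$. Every term has degree at least $q$, and
the part of degree $q$ is obtained by replacing $v_i$ by $u_i$ for $i<l$, and
$v_l$ by $0$. The largest monomial that can occur in this part is $1$, $a_p$,
$b_p$ or $a_{p-1}b_p$, according to $J''$. Its coefficient is, up to sign, the
minor of $u_1,\dots,u_{p-q}$ in the columns $J'$. By induction this coefficient
is nonzero, with leading monomial $y(J')$. The entries of $J''$ are at least
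$2l-e$, so the fold of $J$ is $(\widehat{J'}\cup J'',H_{J'})$. Therefore the
leading monomial of the minor is $y(J)$.

Suppose next that $|J'|=l$. Then we are in the orthogonal case, and
$J\subset[2l-1]$ has length $l$. The lowest degree part of the minor is $z$ times
the minor of $u_1,\dots,u_{l-1},u_0$ in the columns $J$. Let $P$ be the square
matrix with rows $u_1,\dots,u_{l-1},u_0,w_1,\dots,w_{l-1}$, and let $B$ be the
Gram matrix of $\beta$ on the first $j$ coordinates. Then $PBP^t=\Pi$, where $B$
is the permutation matrix of the bar involution and $\Pi$ is the permutation
matrix exchanging the positions of $u_i$ and $w_i$. So $\det P=\pm1$ and
$P^{-1}=BP^t\Pi$. Jacobi's identity for complementary minors now gives
\[
\det(u_1,\dots,u_{l-1},u_0)_J=\pm\det(u_1,\dots,u_{l-1})_{J^\vee},
\]
where the subscripts indicate the columns. Thus the leading monomial is
$y(J^\vee)\,(y_{l,2l}\,y_{l,2l+1})^{1/2}$ if $2l<n$, and $y(J^\vee)\,y_{l,n}$ if
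$2l=n$. This is $y(J)$, and the induction is complete.

\emph{The point.} Let $Y$ consist of the first $r$ rows at level $n$. It is a
point of $\cN$, after negating column $n$ if necessary in the boundary case. This
changes minors only by signs. Finally, append the columns $j=n+1,\dots,n'$ one at
a time, with entries a new block $y_{r,j}>\dots>y_{1,j}$. Expansion along the new
column gives the leading monomial $y(J')\,y_{p,j}=y(J)$ for $J=J'\cup\{j\}$.
\end{proof}

Add a last block consisting of the entries of a generic $k\times r$ matrix $g$,
ordered lexicographically with
$g_{11}>g_{21}>\dots>g_{k1}>g_{12}>\cdots$. Let $F$ be the resulting field.
Evaluation at $(g,Y,E)$ is a homomorphism $\phi$ from $R$, or $\widetilde R$,
to $F$.

\begin{corollary}\label{cor:indep}
The images under $\phi$ of the standard monomials have distinct leading
monomials. The same holds for the extended standard monomials.
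\end{corollary}

\begin{proof}
By the Cauchy-Binet formula,
$\phi(\delta_{[I:J]})=\sum_K\det g_{I,K}\,\det(Y\mid E)_{K,J}$. The largest
monomial in $g$ that can occur here is $g_{i_11}\cdots g_{i_pp}$, and it comes
only from $K=[p]$. So $\phi(\delta_{[I:J]})$ has leading monomial
$g_{i_11}\cdots g_{i_pp}\,y(J)$ for relevant $J$. For $\sft=(S,T,H)$ we get
\begin{equation}\label{eq:lead}
\ini\phi(\Delta(\sft))=g^S\,y^T\prod_{l\in H,\ 2l<n}
\bigl(y_{l,2l+1}/y_{l,2l}\bigr)^{1/2}.
\end{equation}
Here the exponent of $g_{ai}$ in $g^S$ counts the entries $a$ in row $i$ of $S$,
and the exponent of $y_{i,j}$ in $y^T$ counts the entries $j$ in row $i$ of $T$.

The non-integral exponents in \eqref{eq:lead} determine
$\{l\in H:2l<n\}$, and then $S$ and $T$ are determined. An element $l\in H$ with
$2l=n$ can only be $l=r$ in the boundary case. Whether it is present is decided
by \eqref{eq:H}.
\end{proof}

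\subsection{Representations}

Over $\mathbb{C}$, let $\rho_j^D$ and $\sigma_j^D$ denote the irreducible
representations labeled by $D$ of $GL_j$ and of $Sp_j$ or $O_j$, respectively.
For $Sp_j$ the labels satisfy $\ell(D)\le j/2$. For $O_j$, the first two columns
of $D$ have at most $j$ boxes in total. Besides Cauchy's formula and Pieri's
rule, we use three classical facts \cite{GW09,How95,Pr94}.

\begin{enumerate}
\item[(a)] For $2r\le n$, the quotient $\mathcal{A}$ of $\mathbb{C}[M_{r,n}]$ by
the entries of the Gram matrix of the rows is
$\bigoplus_{\ell(D)\le r}\rho_r^D\otimes\sigma_n^D$.
\item[(b)] For $Sp_j\supset Sp_{j-2}$, the multiplicity of $\sigma_{j-2}^{D''}$
in $\sigma_j^D$ is the number of diagrams $D'$ for which $D/D'$ and $D'/D''$ are
horizontal strips.
\item[(c)] For $O_j\supset O_{j-1}$, the restriction of $\sigma_j^D$ is the sum,
without multiplicities, of those $\sigma_{j-1}^{D'}$ for which $D/D'$ is a
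horizontal strip.
\end{enumerate}

\begin{proposition}\label{prop:bound}
The dimension of $R_d$ is at most the number of standard monomials of degree $d$.
The dimension of $\widetilde R_d$ is at most the number of extended ones.
\end{proposition}

\begin{proof}
We first reduce to $\Bbbk=\mathbb{C}$. Let $\Lambda$ be $\mathbb{Z}$ in the
symplectic case and $\mathbb{Z}[\frac12,\sqrt{-1}]$ in the orthogonal case. The
form $\beta$ is split over $\Lambda$, so we may choose $Y_0$ over $\Lambda$. The
group $G$ is a smooth group scheme over $\Lambda$ with connected fibers. The
space $R_d$ is spanned by certain products of minors of $g(Y_0h\mid E)$, viewed
as functions of $(g,h,E)\in M_{k,r}\times G\times M_{r,m}$. Over $\Lambda$ these
products generate a finitely generated torsion-free, hence free, module. Its rank
is the dimension of $R_d$ over $\mathbb{C}$, and its base change to $\Bbbk$ maps
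onto $R_d$. The same argument applies to $\widetilde R$.

Now let $\Bbbk=\mathbb{C}$, and put
$\mathcal{B}=\mathbb{C}[M_{k,r}]\otimes\mathcal{A}\otimes\mathbb{C}[M_{r,m}]$.
The group $GL_r$ acts on $\mathcal{B}$ through
$(g,Y,E)\mapsto(g\gamma^{-1},\gamma Y,\gamma E)$. The isometry group $G_s$ of the
first $s$ coordinates, which is $Sp_s$ or $O_s$, acts through $Y$. The generators
of $R$ lift to invariants of $GL_r\times G_s$ in $\mathcal{B}$, and those of
$\widetilde R$ lift to invariants of $GL_r\times SO_s$. By (a)--(c) and the rules
of Cauchy and Pieri, the invariants of degree $d$ have dimension
\begin{equation}\label{eq:count}
\sum_{|D|=d,\ \ell(D)\le r}\dim\rho_k^D\cdot\nu(D).
\end{equation}
Here $\nu(D)$ counts the chains $D^{(s)}\subset\dots\subset D^{(n')}=D$ whose
steps are horizontal strips and which satisfy two conditions. First,
$D^{(s)}=\emptyset$, or also $D^{(s)}=(1^s)$ in the case of $\widetilde R$.
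Second, $\ell(D^{(j)})\le(j+1)/2$ in the symplectic case, while the first two
columns of $D^{(j)}$ have at most $j$ boxes in the orthogonal case. The second
condition is automatic for $j\ge n$, since $2r\le n$.

The factor $\dim\rho_k^D$ counts the tableaux $S$. In the symplectic case the
chains are exactly the tableaux $T$ of shape $D$ with admissible columns, and we
are done.

In the orthogonal case a chain is a sequence of columns
$C_1\preceq C_2\preceq\cdots$ of shape $D$, with $C_1\cap[s]$ equal to
$\emptyset$ or $[s]$, such that
\begin{equation}\label{eq:two}
\kappa_{C_2}(j)\le\min\bigl(\kappa_{C_1}(j),\,j-\kappa_{C_1}(j)\bigr)
\qquad(s\le j\le n').
\end{equation}
Consider the walk $w(j)=j-2\kappa_{C_1}(j)$ for $s\le j\le n'$. It has steps
$\pm1$, starts at $\pm s$, and ends at $w(n')\ge0$. Its absolute value is the walk
of a unique admissible column $C$, which has the same length as $C_1$. The right
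side of \eqref{eq:two} is $\kappa_C(j)$, so \eqref{eq:two} says that
$C\preceq C_2$. Thus a chain is the same as a tableau
$T=(C\preceq C_2\preceq\cdots)$ with admissible columns, together with a walk $w$
that has the absolute value prescribed by $C$ and ends at a non-negative value.

The zeros $j>0$ of $|w|$ are the numbers $2i$ with $i$ tight for $C$. Suppose
there are $\tau$ of them. To recover $w$, we choose a sign on each of the $\tau$
stretches that end at such a zero. This gives $2^\tau$ choices, the number of
unrestricted sets $H$. For $R$ with $s>0$ the walk must start at $+s$. This leaves
$2^{\tau-1}$ choices if $\tau>0$ and one if $\tau=0$, which is the number of sets
$H$ of even size. So, outside the split case, \eqref{eq:count} is the required
number.

In the split case we replace $\mathcal{A}$ by its quotient $\mathbb{C}[\cN]$. If
$\ell(D)=r$, then $\sigma_n^D$ is a sum of two $SO_n$-modules of equal dimension.
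Their highest weight vectors are divisible by those of the two halves of
$\bigwedge^r\mathbb{C}^n$, and one of these halves vanishes on $\cN$. So the term
of $D$ in \eqref{eq:count} may be halved. For such $D$ the index $r$ is always
tight, and the condition $r\notin H$ halves the number of triples as well.
\end{proof}

\subsection{Standard monomials}

\begin{theorem}\label{thm:SMT}
The standard monomials form a basis of $R$. In particular, for $m=0$ they form a
basis of $\Bbbk[\cZ_{r,s}]$. The extended standard monomials form a basis of
$\widetilde R$. The map $\phi$ is injective on both algebras.
\end{theorem}

\begin{proof}
The images of these monomials under $\phi$ are linearly independent by Corollary
\ref{cor:indep}. So the monomials are independent, and they span by Proposition
\ref{prop:bound}. Lemma \ref{lem:lift} identifies $R$ for $m=0$.
\end{proof}

Since the bound \eqref{eq:count} is attained, we also obtain, outside the split
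case,
\[
\mathbb{C}[\cZ_{r,s}]\cong\bigoplus_{\ell(D)\le r}\rho_k^D\otimes(\sigma_n^D)^{G_s}.
\]
The dimension of the summand $D$ is the number of standard monomials of shape
$D$.

\begin{remark}
In the symplectic case, the $(r+1)$-minors of $X$ and the Pfaffians of order
$s+2$ of $XQX^t$ generate the ideal of $\cZ_{r,s}$ in every characteristic
\cite{Lo23}. Consider the ring that they define over $\mathbb{Z}$. Its graded
pieces are finitely generated, and the standard monomials become a basis over
every algebraically closed field. Hence they are a basis over $\mathbb{Z}$, and so
over any commutative ring.
\end{remark}

\begin{remark}
In the orthogonal case the basis theorem is false in characteristic two. Take the
quadratic form $x_1^2+x_2x_3+x_4x_5$, with $k=r=2$ and $s=0$. Its polar form,
evaluated on the two rows, is then $\delta_{[12:23]}+\delta_{[12:45]}$. This
vanishes on $\cZ_{2,0}$, although both minors are standard.
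\end{remark}

\section{Lattice Cone for $\cZ_{r,s}$}\label{sec:cone}

In this section, we identify the leading monomials with lattice points in a cone
and read off the singularities of $\cZ_{r,s}$.

\subsection{The semigroup $\cP$}

Write $\zeta_i^{(a)}$ for the elements of $\Gamma_k$, and consider
\[
\Gamma^-=\{\zeta_i^{(a)}\in\Gamma_k:i\le r\},\qquad
\Gamma^+=\{z_i^{(j)}\in\Gamma_{n'}:i\le r,\ j\ge s+i,\ j\ge2i-e\}.
\]
Both subsets are closed upwards, and both have $r$ elements in their top rows.
Let $\Gamma$ be obtained by gluing them along these rows, so that
$\zeta_i^{(k)}=z_i^{(n')}$. The pairs $(S,T)$ of Section \ref{sec:Z} then
correspond bijectively to the order preserving maps
$\sfp_{S,T}:\Gamma\to\mathbb{Z}_{\ge0}$.

In the symplectic case put $\partial=\emptyset$. In the orthogonal case put
\[
\partial=\{z_i^{(2i)}:\ \max(s,1)\le i\le r,\ 2i<n\}.
\]
These are minimal elements of $\Gamma$.

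\begin{definition}
Let $\widetilde\cP$ be the semigroup of order preserving maps
$\sfp:\Gamma\to\frac12\mathbb{Z}_{\ge0}$ that take integer values outside
$\partial$. In the symplectic case, and whenever $s=0$, let
$\cP=\widetilde\cP$. Otherwise let $\cP$ consist of the $\sfp\in\widetilde\cP$
with $\sum_{x\in\partial}\sfp(x)\in\mathbb{Z}$, together with, in the boundary
case, all $\sfp\in\widetilde\cP$ with $\sfp(z_r^{(n)})>0$.
\end{definition}

\begin{proposition}\label{prop:semigroup}
The semigroups of leading monomials of $\phi(R)$ and $\phi(\widetilde R)$ are
isomorphic to $\cP$ and $\widetilde\cP$, respectively.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:SMT} and Corollary \ref{cor:indep}, these semigroups consist
of the monomials \eqref{eq:lead}. To such a monomial assign the function whose
value at $\zeta_i^{(a)}$ is the sum of the exponents of $g_{1i},\dots,g_{ai}$,
and whose value at $z_i^{(j)}$ is the sum of the exponents of
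$y_{i,1},\dots,y_{i,j}$. This assignment is additive and injective. It sends
\eqref{eq:lead} to the function obtained from $\sfp_{S,T}$ by subtracting
$\frac12$ at $z_l^{(2l)}$ for each $l\in H$ with $2l<n$.

In the orthogonal case, $l$ is tight for the first column of $T$ if and only if
$\sfp_{S,T}(z_l^{(2l)})\ge1$. Since the elements of $\partial$ are minimal, the
resulting function lies in $\widetilde\cP$. Conversely, rounding up an element of
$\widetilde\cP$ gives an order preserving map $\sfp_{S,T}$, and the rounded
positions are tight. This proves the claim when there is no parity condition.

If $s>0$, the parity condition in \eqref{eq:H} becomes
$\sum_{x\in\partial}\sfp(x)\in\mathbb{Z}$. The exception is the boundary case with
$\sfp(z_r^{(n)})>0$. There $r$ is tight, and including or omitting it corrects the
parity without changing $\sfp$.
\end{proof}

\begin{example}
In Example \ref{ex:hyp}, the minor $\delta_{23}$ has leading monomial
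$g_{11}g_{22}(y_{1,2}\,y_{1,3}\,y_{2,4}\,y_{2,5})^{1/2}$. Its pattern, with
$\Gamma^-$ drawn above the common row, is
\[
\begin{array}{cccc}
&1&&\\ 1&&1&\\ &1&&\frac12\\ &&1&\\ &&&\frac12
\end{array}
\]
Twice this pattern is the sum of the patterns of $\delta_{24}$ and $\delta_{35}$.
\end{example}

\subsection{Degeneration of $\Bbbk[\cZ_{r,s}]$}

\begin{theorem}\label{thm:deg}
Let $m=0$. The algebra $\Bbbk[\cZ_{r,s}]$ is a flat deformation of the semigroup
ring $\Bbbk[\cP]$. In the symplectic case $\Bbbk[\cP]$ is the Hibi algebra
\[
\Bbbk[x_A:A\in D_{r,s}]\big/(x_Ax_B-x_{A\wedge B}\,x_{A\vee B}).
\]
The semigroup $\cP$ is normal if and only if $\cZ_{r,s}$ is normal. This fails
exactly in the boundary case with $0<s<r$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:deg} to $\phi(R)$, with the minors as generators. The degree
of a homogeneous element is the degree in $g$ of its leading monomial, so the
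hypotheses follow from Theorem \ref{thm:SMT} and Corollary \ref{cor:indep}. The
semigroup is $\cP$ by Proposition \ref{prop:semigroup}.

In the symplectic case $\cP$ consists of all order preserving maps
$\Gamma\to\mathbb{Z}_{\ge0}$, and the nonempty upward closed subsets of $\Gamma$
correspond to the elements of $D_{r,s}$. So $\Bbbk[\cP]$ is the Hibi algebra
\cite{Hi87}.

Outside the boundary case with $s>0$, the semigroup $\cP$ is the intersection of
a lattice with the cone of order preserving maps $\Gamma\to\mathbb{R}_{\ge0}$. The
same holds in the boundary case with $s=r$, where $\partial=\emptyset$. In these
cases $\cP$ is normal, and so is $\cZ_{r,s}$ by Lemma \ref{lem:deg}. In the
remaining case $\cZ_{r,s}$ is not normal \cite{Lo23}, and hence neither is $\cP$.
\end{proof}

\subsection{Singularities}

We use the following criterion \cite[Theorem 6.33]{BG09}. A normal semigroup ring
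is Gorenstein if and only if there is a lattice point at which the primitive
integral linear form of every facet of the cone takes the value $1$.

\begin{lemma}\label{lem:gor}
Let $s<r$. Outside the boundary case, $\Bbbk[\widetilde\cP]$ is Gorenstein if and
only if
\begin{equation}\label{eq:gor}
k=r\quad\text{or}\quad k=n'-r+2e-1.
\end{equation}
If moreover we are in the orthogonal case with $s>0$, then $\Bbbk[\cP]$ is
Gorenstein if and only if \eqref{eq:gor} holds and $r-s$ is odd. In the split case
$\Bbbk[\cP]$ is not Gorenstein.
\end{lemma}

\begin{proof}
Define
\[
\eta(z_i^{(j)})=j-2i+2e,\qquad \eta(\zeta_i^{(a)})=n'-2i+2e-(k-a).
\]
Each relation \eqref{eq:GT} lowers $\eta$ by one, so these relations are the
covering relations of $\Gamma$. The poset has the maximum $z_1^{(n')}$, so it is
connected. The facets of the cone are given by the forms $\sfp(x)-\sfp(x')$, for
$x$ covering $x'$, and $\sfp(x)$, for $x$ minimal.

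For the lattice of $\widetilde\cP$, the forms that involve an element of
$\partial$ must be doubled to become primitive, and the others are primitive. The
same holds for the lattice of $\cP$ when $s>0$ and we are outside the boundary
case, because in the orthogonal case $|\partial|=r-s+1\ge2$.

Assume that we are outside the boundary case. Since $s<r$, the minimal elements of
$\Gamma$ are the $z_i^{(2i-e)}$ with $\max(s+e,1)\le i\le r$, and also
$\zeta_r^{(r)}$ if $k>r$. On the former, $\eta=e$. Let $\sfp_0$ be equal to $\eta$
outside $\partial$ and to $\frac12$ on $\partial$. At $\sfp_0$, the primitive
forms of all covering relations and of all the $z_i^{(2i-e)}$ take the value $1$.
As $\Gamma$ is connected, $\sfp_0$ is the only such function. If $k>r$, the
remaining facet requires $\eta(\zeta_r^{(r)})=n'-r-k+2e=1$. This gives
\eqref{eq:gor}. In the orthogonal case with $s>0$, the point $\sfp_0$ lies in the
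lattice of $\cP$ if and only if $r-s+1$ is even.

In the split case $r\ge2$, and $z_{r-1}^{(2r-1)}$ covers both
$z_{r-1}^{(2r-2)}\in\partial$ and $z_r^{(2r)}\notin\partial$. A point as in the
criterion would take the value $\frac12$ at $z_{r-1}^{(2r-2)}$, then $1$ at
$z_{r-1}^{(2r-1)}$, and then $0$ at $z_r^{(2r)}$. This is impossible for an
interior point of the cone.
\end{proof}

For $s=r$ the variety $\cZ_{r,s}$ is determinantal. It is then strongly
$F$-regular in positive characteristic \cite[\S7]{HH94b}, and it is Gorenstein if
and only if $k=N$ or $r=\min(k,N)$ \cite{BV88}.

\begin{theorem}\label{thm:sing}
i) Every normal $\cZ_{r,s}$ is Cohen-Macaulay. It has rational singularities in
characteristic zero and is strongly $F$-regular in positive characteristic.

ii) Let $s<r$. In the symplectic case, $\cZ_{r,s}$ is Gorenstein if and only if
\[
k=r\quad\text{or}\quad k=N+s-r+1.
\]
In the orthogonal case it is Gorenstein if and only if we are not in the split
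case, $s=0$ or $r-s$ is odd, and
\[
k=r\quad\text{or}\quad k=N+s-r-1.
\]
\end{theorem}

\begin{proof}
For normal $\cZ_{r,s}$, everything except strong $F$-regularity follows from
Theorem \ref{thm:deg} and Lemmas \ref{lem:deg} and \ref{lem:gor}. A non-normal
$\cZ_{r,s}$ is Cohen-Macaulay only if $k=r$, and it is then Gorenstein exactly
when $r-s$ is odd \cite[\S5]{Lo23}. This agrees with ii), because here
$N+s-r-1=r-1<k$.

It remains to prove strong $F$-regularity. The case $s=r$ was recalled above, and
the split case is in \cite[\S5]{Lo23}. So we may assume that $s<r$ and that we are
outside the boundary case. For parameters $k'\ge k$ and $m\ge0$, let $R(k',m)$
denote the algebra $\widetilde R$ if it is defined, and $R$ otherwise. Its
semigroup of leading monomials is the corresponding $\widetilde\cP$.

Choose $m$ so large that $k':=n+m-r+2e-1\ge k$. By Lemmas \ref{lem:deg} and
\ref{lem:gor}, the algebra $R(k',m)$ is $F$-rational and Gorenstein. It is
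therefore strongly $F$-regular (\cite[Corollary 4.7]{HH94a},
\cite[Theorem 3.1]{HH89}).

Grade $R(k',m)$ by the degree in $E$ plus the degree in the last $k'-k$ rows of
$g$. The generator $\delta_{[I:J]}$ is homogeneous of degree
$|I\setminus[k]|+|J\setminus[n]|$. So the part of degree zero is $R(k,0)$, which
is thus a direct summand. Direct summands of strongly $F$-regular rings are
strongly $F$-regular \cite[Theorem 3.1]{HH89}. This finishes the proof unless
$R(k,0)=\widetilde R$.

In that case, negating the first column of $Y$ preserves $\cN$ and defines an
involution of $\widetilde R$. It fixes the standard monomials and negates the
other extended standard monomials. By Theorem \ref{thm:SMT} its fixed ring is
$\Bbbk[\cZ_{r,s}]$. This is a direct summand of $\widetilde R$, since
$\operatorname{char}\Bbbk\ne2$.
\end{proof}

\section{The General Linear Group}\label{sec:GL}

In this section, $\Bbbk$ has any characteristic. Let $GL_N$ act on $k$ vectors
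and $k'$ covectors. The orbit closures of $GL_k\times GL_{k'}\times GL_N$ are
\[
\cZ=\{(X,X')\in M_{k,N}\times M_{k',N}:\ \rk X\le r,\ \rk X'\le r',\
\rk XX'^t\le s\},
\]
where $s\le r\le k$, $s\le r'\le k'$ and $r+r'\le n:=N+s$. Standard monomial
theories for these varieties are known, from \cite{DS81} for $s=0$ and through
Schubert varieties from \cite{LM98}. Our method gives a basis together with a
toric degeneration. The tableaux are skew versions of those in \cite{Ste87}.

Number the columns by $s+1,\dots,n$ as before. Let $\sft$ and $\sft'$ be multiple
chains of one-line tableaux for $X$ and $X'$, of lengths at most $r$ and $r'$.
Let $J_1$ and $J_1'$ be their first column index sets, taken to be empty for an
empty chain. We call $\Delta(\sft)\Delta(\sft')$ \emph{standard} if
\begin{equation}\label{eq:rat}
\kappa_{J_1}(j)+\kappa_{J_1'}(j)\le j\qquad\text{for all }j.
\end{equation}

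Let $\cP$ be the semigroup of triples $(\mathsf{q},\mathsf{q}',\sfp)$ of the
following kind. The maps $\mathsf{q}$ and $\mathsf{q}'$ are the patterns of
semistandard tableaux with entries in $[k]$ and $[k']$, of shapes $D$ and $D'$
with $\ell(D)\le r$ and $\ell(D')\le r'$. The map $\sfp:\Gamma_n\to\mathbb{Z}$ is
order preserving, vanishes on row $s$, and has top row
\[
(D,-D'):=(D_1,\dots,D_r,0,\dots,0,-D'_{r'},\dots,-D'_1).
\]
These conditions describe the lattice points of a rational polyhedral cone, so
$\cP$ is normal.

\begin{theorem}
The standard monomials form a basis of $\Bbbk[\cZ]$, and $\Bbbk[\cZ]$ is a flat
deformation of $\Bbbk[\cP]$.
\end{theorem}

\begin{proof}
For $h\in GL_n$, let $Y$ consist of the first $r$ rows of $h$, and let $Y'$
consist of the rows $n,n-1,\dots,n-r'+1$ of $(h^{-1})^t$. The pairs $(Y,Y')$ so
obtained are all the pairs of full rank with $YY'^t=0$. As in Lemma
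\ref{lem:lift}, the last $N$ columns of $gY$ and $g'Y'$ sweep out a dense subset
of $\cZ$, where $g\in M_{k,r}$ and $g'\in M_{k',r'}$.

Take $h=(y_{i,j})$ generic, with an order in which the leading monomial of each
minor is its diagonal. Add $g$ and $g'$ as later blocks, ordered as in Section
\ref{sec:SMT}. Encode monomials by partial sums of exponents, as in Proposition
\ref{prop:semigroup}. Then $\det Y_{[p],J}$ has the pattern $\sfp_J$. By Jacobi's
identity,
\[
\det Y'_{[p],J'}=\pm\det h_{[n-p],\,[n]\setminus J'}\big/\det h .
\]
Its pattern $\sfp_{[n]\setminus J'}-\sfp_{[n]}$ is $-1$ at the $z_i^{(j)}$ with
$i>j-\kappa_{J'}(j)$, and $0$ elsewhere. This is $-\sfp_{J'}$ with each row
reversed.

Condition \eqref{eq:rat} therefore says that the contributions of $\sft$ and
$\sft'$ to $\sfp$ have disjoint supports. In that case they are $\max(\sfp,0)$ and
$\min(\sfp,0)$. Conversely, these two functions are order preserving whenever
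$\sfp$ is. If $\sfp$ vanishes on row $s$, they come from tableaux with entries
greater than $s$. By the Cauchy-Binet argument of Corollary \ref{cor:indep}, the
standard monomials thus have distinct leading monomials, and these correspond
exactly to the elements of $\cP$.

As in Proposition \ref{prop:bound}, it suffices to bound the Hilbert function over
$\mathbb{C}$. There we have \cite{How95}
\[
\mathbb{C}[M_{r,n}\times M_{r',n}]/(YY'^t)\cong
\bigoplus_{\ell(D)\le r,\ \ell(D')\le r'}
\rho_r^D\otimes\rho_{r'}^{D'}\otimes\rho_n^{(D,-D')}.
\]
The entries of $X$ and $X'$ are invariants of $GL_r\times GL_{r'}\times GL_s$. So
$\mathbb{C}[\cZ]$ is a graded subquotient of
$\bigoplus\rho_k^D\otimes\rho_{k'}^{D'}\otimes(\rho_n^{(D,-D')})^{GL_s}$. By the
Gelfand-Tsetlin branching rule, the dimension of each summand is the number of
elements of $\cP$ with the given $D$ and $D'$. Hence the standard monomials form a
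basis, and Lemma \ref{lem:deg} gives the degeneration.
\end{proof}

\begin{thebibliography}{BFMT}

\bibitem[AB04]{AB04} V. Alexeev and M. Brion, Toric degenerations of spherical
varieties, Selecta Math. 10 (2004), 453--478.

\bibitem[An13]{An13} D. Anderson, Okounkov bodies and toric degenerations, Math.
Ann. 356 (2013), 1183--1202.

\bibitem[BFMT]{BFMT} V. Benedetti, S. Filippini, L. Manivel and F. Tanturri,
Orbital degeneracy loci II: Gorenstein orbits, arXiv:1802.08430.

\bibitem[BZ88]{BZ88} A. Berenstein and A. Zelevinsky, Tensor product
multiplicities and convex polytopes in partition space, J. Geom. Phys. 5 (1988).

\bibitem[BG09]{BG09} W. Bruns and J. Gubeladze, \emph{Polytopes, Rings, and
$K$-Theory}, Springer, 2009.

\bibitem[BV88]{BV88} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture
Notes in Math. 1327, Springer, 1988.

\bibitem[Ca02]{Ca02} P. Caldero, Toric degenerations of Schubert varieties,
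Transform. Groups 7 (2002).

\bibitem[CHV96]{CHV96} A. Conca, J. Herzog and G. Valla, Sagbi bases with
applications to blow-up algebras, J. Reine Angew. Math. 474 (1996).

\bibitem[DC79]{DC79} C. De Concini, Symplectic standard tableaux, Adv. Math. 34
(1979).

\bibitem[DS81]{DS81} C. De Concini and E. Strickland, On the variety of
complexes, Adv. Math. 41 (1981).

\bibitem[El78]{El78} R. Elkik, Singularit\'es rationnelles et d\'eformations,
Invent. Math. 47 (1978).

\bibitem[GW09]{GW09} R. Goodman and N. Wallach, \emph{Symmetry, Representations,
and Invariants}, Springer, 2009.

\bibitem[HT10]{HT10} X. He and J. F. Thomsen, On Frobenius splitting of orbit
closures of spherical subgroups in flag varieties, arXiv:1006.5175.

\bibitem[Hi87]{Hi87} T. Hibi, Distributive lattices, affine semigroup rings and
algebras with straightening laws, Adv. Stud. Pure Math. 11 (1987).

\bibitem[Ho72]{Ho72} M. Hochster, Rings of invariants of tori, Cohen-Macaulay
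rings generated by monomials, and polytopes, Ann. of Math. 96 (1972).

\bibitem[HH89]{HH89} M. Hochster and C. Huneke, Tight closure and strong
$F$-regularity, M\'em. Soc. Math. France 38 (1989).

\bibitem[HH94a]{HH94a} M. Hochster and C. Huneke, $F$-regularity, test elements,
and smooth base change, Trans. Amer. Math. Soc. 346 (1994).

\bibitem[HH94b]{HH94b} M. Hochster and C. Huneke, Tight closure of parameter
ideals and splitting in module-finite extensions, J. Algebraic Geom. 3 (1994).

\bibitem[HJPS]{HJPS} M. Hochster, J. Jeffries, V. Pandey and A. K. Singh, When
are the natural embeddings of classical invariant rings pure?, Forum Math. Sigma
11 (2023).

\bibitem[How95]{How95} R. Howe, Perspectives on invariant theory, in \emph{The
Schur Lectures}, Israel Math. Conf. Proc. 8 (1995).

\bibitem[Ki09]{Ki09} S. Kim, The nullcone in the multi-vector representation of
the symplectic group and related combinatorics, arXiv:0904.3957.

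\bibitem[Ki09b]{Ki09b} S. Kim, Standard monomial bases and degenerations of
$SO(m)$ representations, J. Algebra 322 (2009).

\bibitem[Ki12]{Ki12} S. Kim, Distributive lattices, affine semigroups, and
branching rules of the classical groups, arXiv:1004.0054.

\bibitem[KW93]{KW93} R. C. King and T. A. Welsh, Construction of orthogonal group
modules using tableaux, Linear Multilinear Algebra 33 (1993).

\bibitem[KT90]{KT90} K. Koike and I. Terada, Young diagrammatic methods for the
restriction of representations of complex classical Lie groups to reductive
subgroups of maximal rank, Adv. Math. 79 (1990).

\bibitem[LM98]{LM98} V. Lakshmibai and P. Magyar, Degeneracy schemes, quiver
schemes, and Schubert varieties, Internat. Math. Res. Notices (1998).

\bibitem[La26]{La26} M. Larson, $F$-rationality of multiplicity-free
subvarieties, arXiv:2608.16999.

\bibitem[Lo23]{Lo23} A. C. L\H{o}rincz, Singularities of orthogonal and
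symplectic determinantal varieties, arXiv:2311.07549.

\bibitem[Lov05]{Lov05} S. Lovett, Orthogonal and symplectic analogues of
determinantal ideals, J. Algebra 291 (2005).

\bibitem[MM25]{MM25} I. Makedonskyi and I. Makhlin, Poset polytopes and pipe
dreams: types C and B, Comb. Theory 5 (2025), no. 4.

\bibitem[PTW]{PTW} V. Pandey, Y. Tarasova and U. Walther, On the natural
nullcones of the symplectic and general linear groups, arXiv:2310.01816.

\bibitem[Pr94]{Pr94} R. A. Proctor, Young tableaux, Gelfand patterns, and
branching rules for classical groups, J. Algebra 164 (1994).

\bibitem[St78]{St78} R. P. Stanley, Hilbert functions of graded algebras, Adv.
Math. 28 (1978).

\bibitem[Ste87]{Ste87} J. R. Stembridge, Rational tableaux and the tensor algebra
of $\mathfrak{gl}_n$, J. Combin. Theory Ser. A 46 (1987).

\end{thebibliography}
\end{document}
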